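\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\newcommand{\Term}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\varphi}
\newcommand{\dem}{\mathsf{dem}}
\newcommand{\diam}{\mathrm{diam}}

\title{Flow-Cut Gaps and Faces in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okamura and Seymour (1981) proved that a planar network whose terminals share a face has flow-cut gap $1$. Krauthgamer, Lee, and Rika (2019) proved that the gap is $O(\log\gamma)$ when $\gamma$ faces are needed to cover the terminals. Their proof cuts the graph open along a tree and then combines five earlier theorems on partitions and embeddings. The stronger bounds found since then also have intricate proofs.

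We derive the $O(\log \gamma)$ bound from the Okamura-Seymour Theorem alone, by a short and elementary argument. The faces are listed in random order, and each vertex uses only the faces that are closer to it than all their predecessors. The graph is never modified, and planarity plays no role beyond the one-face case. The resulting bound is $270(1+\ln\gamma)$, and it holds even if only one endpoint of each demand lies on the $\gamma$ faces. The same ordering gives a short proof of the companion theorem of Krauthgamer, Lee, and Rika on stochastic embeddings into trees.
\end{abstract}

\section{Introduction}

We give a simple proof that the flow-cut gap of a planar network is at most logarithmic in the number of faces that cover its terminals. As usual, the statement is proved in the language of $\ell_1$ embeddings, which we recall first.

Let $G=(V,E)$ be a finite connected graph with lengths $\ell:E\to\R_+$, and let $d$ be its shortest-path metric. (Our metrics may vanish on distinct points.) For a set $\Term\subseteq V$ of \emph{terminals}, $c_1^+(G;\Term)$ is the least $D\ge1$ such that, for every choice of $\ell$, some map $f:V\to\ell_1$ satisfies
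\begin{align*}
\forall u,v\in V:\qquad &\|f(u)-f(v)\|_1\le d(u,v),\\
\forall s,t\in \Term:\qquad &\|f(s)-f(t)\|_1\ge d(s,t)/D.
\end{align*}
If $G$ is a plane graph, $\gamma(G;\Term)$ is the least number of faces whose vertices cover $\Term$. We write $H_\gamma:=1+\frac12+\dots+\frac1\gamma\le 1+\ln\gamma$.

When $\gamma=\gamma(G;\Term)$ equals $1$, the theorem of Okamura and Seymour \cite{OS81} gives $c_1^+(G;\Term)=1$. For larger $\gamma$, a bound of $2^{O(\gamma)}$ follows from the work of Lee and Sidiropoulos \cite{LS09}, and Chekuri, Shepherd, and Weibel \cite{CSW13} obtained $3\gamma$. Krauthgamer, Lee, and Rika \cite{KLR19} reached $O(\log\gamma)$. We reprove their main theorem, with an explicit constant.

\begin{theorem}\label{thm:main}
Every plane graph $G$ and terminal set $\Term\subseteq V$ with $\gamma=\gamma(G;\Term)$ satisfy
\[
c_1^+(G;\Term)\le 270\,H_\gamma .
\]
Moreover, the embedding obeys the lower bound for all pairs in $\Term\times V$.
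\end{theorem}

The proof occupies Section~\ref{sec:cuts}. The only theorem it quotes is the case $\gamma=1$.

Three earlier proofs of an $O(\log\gamma)$ bound are known to us.
\begin{itemize}
\item The original one \cite{KLR19} merges the $\gamma$ faces by cutting along a shortest-path tree. It then applies the Peeling Lemma \cite{LS09}, planar random partitions \cite{KPR93,Rao99}, a tree embedding for unions of shortest paths \cite{Sid10}, random retractions onto a face \cite{EGK14}, and a tree embedding for outerplanar graphs \cite{GNRS04}.
\item Filtser \cite{Fil20} obtains $O(\sqrt{\log\gamma})$. He decomposes the graph recursively with cycle separators, applies the embedding of \cite{AFGN22}, and builds truncated embeddings of the remaining one-face pieces, again using \cite{EGK14,GNRS04}. Lipschitz extension \cite{LN05} then takes care of the non-terminals.
\item A recent preprint of OpenAI \cite{OAI26} obtains $O(1)$ for all planar graphs, through a long multi-scale construction.
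\end{itemize}
The last two bounds are better than ours; the contribution here is the simplicity of the argument. None of the tools in this list is used to prove Theorem~\ref{thm:main}.

Our ingredients have well-known precedents. Random orderings, and the harmonic sums they produce, come from \cite{CKR04,FRT04}, and the ``records'' below are Cohen's least-element lists \cite{Coh97}. The telescoping lower bound is in the spirit of Bourgain \cite{Bou85}. Lemma~\ref{lem:local} is a version of Mendel and Naor's embeddings of truncations and cones of $L_1$ \cite[Section 5]{MN15}, and it plays the role that the truncated embedding plays in \cite{Fil20}. What we prove is really a statement about unions of metric spaces (Remark~\ref{rem:union}); Euclidean questions of this kind are studied in \cite{MM16,CMMV26}.

\subsection{The flow-cut gap}

Give the edges capacities $c:E\to\R_+$, and give the pairs of vertices demands $\dem$. The \emph{concurrent flow value} is the largest $\lambda$ such that $\lambda$ times every demand can be routed simultaneously within the capacities. The \emph{sparsity} of a cut is the capacity it crosses divided by the demand it separates. The \emph{flow-cut gap} is the minimum sparsity divided by $\lambda$.

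\begin{corollary}\label{cor:gap}
In a plane network where every demand has an endpoint on one of $\gamma$ given faces, the flow-cut gap is at most $270\,H_\gamma$.
\end{corollary}

This follows from Theorem~\ref{thm:main} by the standard argument of \cite{LLR95,AR98}. By linear programming duality, some lengths $\ell$ satisfy $\lambda=\sum_e c(e)\ell(e)/\sum_{s,t}\dem(s,t)\,d(s,t)$. Replacing both $\ell$ and $d$ by the distances of the embedding increases this ratio by a factor of at most $270H_\gamma$. These distances are a nonnegative combination of cuts, and the best of those cuts has sparsity at most the new ratio.

\subsection{Stochastic embeddings}

In \cite{KLR19}, the $\ell_1$ bound is deduced from an embedding into random trees. We do not need this stronger statement, but our method proves it as well.

\begin{theorem}\label{thm:trees}
Let $G$ be a plane graph with edge lengths, let $\Term\subseteq V$, and let $\gamma=\gamma(G;\Term)$. There are a random edge-weighted tree $W$ and a random map $\f:V\to V(W)$ such that
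\begin{align*}
\forall s,t\in\Term:\qquad & d_W(\f(s),\f(t))\ge d(s,t)\quad\text{always},\\
\forall u,v\in V:\qquad & \E\big[d_W(\f(u),\f(v))\big]\le O(H_\gamma)\cdot d(u,v).
\end{align*}
\end{theorem}

The proof, in Section~\ref{sec:trees}, uses the known case $\gamma=1$ and planar random partitions. It dispenses with cutting the graph, with the Peeling Lemma, and with the theorem of \cite{Sid10}. We do not consider the vertex-capacitated results of \cite{KLR19}.

\section{Approximation by cuts}\label{sec:cuts}

We begin with an overview. Each face has its own Okamura-Seymour embedding, and simply adding these up would cost a factor of $\gamma$. Instead, reveal the faces in random order and watch the distance from a vertex $v$ to the faces revealed so far. This distance drops at most $H_\gamma$ times in expectation. We let each face act on $v$ with a strength equal to the drop it causes, so few faces act on any pair, and this gives the upper bound. If $v$ is a terminal, the distance drops all the way to $0$. The drops then telescope, and this gives the lower bound.

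\subsection{Cut metrics, records, and localization}

For $S\subseteq V$, let $\delta_S(u,v):=|\mathbf 1_S(u)-\mathbf 1_S(v)|$. An \emph{$\ell_1$-metric} on $V$ is a sum $\sum_S\lambda_S\delta_S$ with all $\lambda_S\ge0$. These are exactly the functions $\|f(u)-f(v)\|_1$ with $f:V\to\ell_1$. They are closed under nonnegative combinations, and they include $|g(u)-g(v)|$ for every $g:V\to\R$.

We identify a face with its vertex set. The Okamura-Seymour Theorem is used in its dual form.

\begin{theorem}[\cite{OS81}; see \cite{HST88}]\label{thm:OS}
For every face $F$ of a plane graph with edge lengths, there is an $\ell_1$-metric $\tau$ on $V$ with $\tau\le d$ on $V\times V$ and $\tau=d$ on $F\times F$.
\end{theorem}

The same metric is useful near $F$, once we add the distance to $F$ as a coordinate.

\begin{corollary}\label{cor:near}
For every face $F$ there is an $\ell_1$-metric $\rho$ on $V$ such that
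\[
\forall u,v\in V:\qquad d(u,v)-4\,d(u,F)\ \le\ \rho(u,v)\ \le\ 3\,d(u,v).
\]
\end{corollary}

\begin{proof}
Let $h:=d(\cdot,F)$ and $\rho(u,v):=\tau(u,v)+2|h(u)-h(v)|$. Clearly $\rho\le3d$. If $u',v'\in F$ are nearest to $u,v$, then
\[
\tau(u,v)\ge \tau(u',v')-h(u)-h(v)= d(u',v')-h(u)-h(v)\ge d(u,v)-2h(u)-2h(v).
\]
Now use $h(v)\le h(u)+|h(u)-h(v)|$.
\end{proof}

From now on, $F_1,\dots,F_\gamma$ are faces covering $\Term$, listed in uniformly random order. Set
\[
a_0(v):=\diam(V),\qquad a_j(v):=d(v,F_1\cup\dots\cup F_j)\quad(1\le j\le\gamma).
\]
Each $a_j$ is $1$-Lipschitz, $a_0\ge a_1\ge\dots\ge a_\gamma$, and $a_\gamma$ vanishes on $\Term$. Call $j$ a \emph{record} for $v$ if $d(v,F_j)<d(v,F_i)$ for all $i<j$. If $a_j(v)<a_{j-1}(v)$, then $j$ is a record for $v$ and $d(v,F_j)=a_j(v)$.

\begin{fact}\label{fact:records}
The expected number of records for a vertex $v$ is at most $H_\gamma$.
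\end{fact}

\begin{proof}
At most one of the first $j$ faces is strictly closer to $v$ than the others, and it comes last among them with probability $1/j$.
\end{proof}

The next lemma lets an $\ell_1$-metric act on each point with a prescribed strength.

\begin{lemma}[Localization Lemma]\label{lem:local}
Given an $\ell_1$-metric $\rho$ on $V$ and a function $w:V\to\R_+$, there is an $\ell_1$-metric $\sigma$ on $V$ such that for all $u,v\in V$,
\[
\tfrac13\min\{\rho(u,v),\,w(u)\}\ \le\ \sigma(u,v)\ \le\ \rho(u,v)+3\,|w(u)-w(v)|,
\]
and $\sigma(u,v)=0$ whenever $w(u)=w(v)=0$.
\end{lemma}

\begin{proof}
Write $\rho=\sum_S\lambda_S\delta_S$. For $r>0$, define random signs $\epsilon_r:V\to\{\pm1\}$ as follows. Start with all signs $+1$, and independently for each $S$, flip the signs on $S$ with probability $\frac12(1-e^{-\lambda_S/r})$. Only the sets separating $u$ from $v$ affect the product $\epsilon_r(u)\epsilon_r(v)$, so
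\[
\E|\epsilon_r(u)-\epsilon_r(v)|=1-\E[\epsilon_r(u)\epsilon_r(v)]=1-e^{-\rho(u,v)/r}.
\]
Let $I_v$ be the interval $(w(v),2w(v))$. Put $g_r(v):=\epsilon_r(v)$ if $r\in I_v$, and $g_r(v):=0$ otherwise. Define
\[
\sigma(u,v):=\int_0^\infty\E|g_r(u)-g_r(v)|\,dr
=|I_u\triangle I_v|+\int_{I_u\cap I_v}\big(1-e^{-\rho(u,v)/r}\big)\,dr .
\]
This is a nonnegative combination of the metrics $|g(u)-g(v)|$ with $g\in\{-1,0,1\}^V$, hence an $\ell_1$-metric. It vanishes if $w(u)=w(v)=0$.

For the upper bound, $|I_u\triangle I_v|\le3|w(u)-w(v)|$, and the last integral is at most $\int_{I_u}\rho(u,v)\,dr/r\le\rho(u,v)\ln2$. For the lower bound, assume $w(u)>0$. Since $1-e^{-x}\ge x/(1+x)$ for $x\geq 0$,
\[
\sigma(u,v)\ge\int_{I_u}\big(1-e^{-\rho(u,v)/r}\big)\,dr
\ge w(u)\cdot\frac{\rho(u,v)}{2w(u)+\rho(u,v)}
\ge\tfrac13\min\{\rho(u,v),w(u)\}.\qedhere
\]
\end{proof}

\subsection{From one face to many}

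\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho_j$ be the metric that Corollary~\ref{cor:near} gives for $F_j$, and let $w_j:=a_{j-1}-a_j$. Apply Lemma~\ref{lem:local} to $\rho_j$ and $w_j$ to obtain $\sigma_j$. Averaging over the $\gamma!$ orders, define the $\ell_1$-metric
\[
\sigma:=\E\big[\sigma_1+\dots+\sigma_\gamma\big].
\]

\emph{Upper bound.} Let $u,v\in V$. Since $\rho_j\le3d$ and $w_j$ is $2$-Lipschitz, $\sigma_j(u,v)\le9\,d(u,v)$. Moreover, $\sigma_j(u,v)=0$ unless $j$ is a record for $u$ or for $v$. By Fact~\ref{fact:records},
\[
\sigma(u,v)\le18H_\gamma\, d(u,v).
\]

\emph{Lower bound.} Let $s\in\Term$ and $v\in V$, with $\Delta:=d(s,v)/5>0$. Fix any order of the faces. Since $a_0(s)>\Delta$ and $a_\gamma(s)=0$, there is a first index $k\ge1$ with $a_k(s)\le\Delta$. If $j\ge k$ and $w_j(s)>0$, then $d(s,F_j)=a_j(s)\le\Delta$, and therefore $\rho_j(s,v)\ge5\Delta-4\Delta=\Delta$. Hence
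\[
\sum_{j\ge k}\sigma_j(s,v)\ \ge\ \frac13\sum_{j\ge k}\min\{\Delta,w_j(s)\}
\ \ge\ \frac13\min\Big\{\Delta,\sum_{j\ge k}w_j(s)\Big\}
\ =\ \frac13\min\{\Delta,a_{k-1}(s)\}\ =\ \frac\Delta3 .
\]
Thus $\sigma(s,v)\ge d(s,v)/15$, and $\sigma/(18H_\gamma)$ is the required embedding.
\end{proof}

\begin{remark}\label{rem:union}
Planarity entered only through Theorem~\ref{thm:OS}. Suppose instead that $\tau\ge d/D$ on $F\times F$. Then the lower bound of Corollary~\ref{cor:near} holds with $d(u,v)/D$ in place of $d(u,v)$, and we may take $\Delta=d(s,v)/(5D)$. So every graph $G$ and all nonempty sets $F_1,\dots,F_\gamma\subseteq V$ satisfy
\[
c_1^+(G;F_1\cup\dots\cup F_\gamma)\le270\,H_\gamma\cdot\max_j c_1^+(G;F_j).
\]
In this generality the logarithm is necessary, as single vertices of an expander show \cite{LLR95}.
\end{remark}

\section{Embeddings into random trees}\label{sec:trees}

We now prove Theorem~\ref{thm:trees}, keeping the random order and the functions $a_j$. Each face has its own random tree. As the faces are revealed, a vertex $v$ travels from one such tree to another, moving only at records and locating itself more precisely each time. The idea of hanging a fresh copy at each point of departure is borrowed from \cite{LS09}. Partitioning at the scale of the distance to a set goes back to \cite{LN05}.

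\subsection{Random partitions and one-face trees}

We quote two results, in which $\beta,D\ge1$ are universal constants. For a partition $P$, let $P(v)$ denote the part containing $v$.

\begin{theorem}[\cite{KPR93,Rao99}]\label{thm:KPR}
For every planar graph with edge lengths and every $r>0$, there is a random partition $P_r$ of $V$ into sets of $d$-diameter at most $r$, such that $\Pr[P_r(u)\ne P_r(v)]\le\beta\, d(u,v)/r$ for all $u,v\in V$.
\end{theorem}

The second is the one-face case, restricted to the face itself. It is the composition of \cite[Thm.~12]{EGK14} with \cite[Thm.~5.4]{GNRS04}; see \cite[Section 4]{Fil20} for this formulation.

\begin{theorem}\label{thm:oneface}
For every face $F$ of a plane graph with edge lengths, there is a random tree $Y$ with $F\subseteq V(Y)$ such that for all $x,y\in F$, we have $d_Y(x,y)\ge d(x,y)$ always, and $\E[d_Y(x,y)]\le D\,d(x,y)$.
\end{theorem}

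\subsection{The construction}

Independently of the order, sample $\theta\in[0,1)$ uniformly and a partition $P_r$ for every $r\in\{2^k:k\in\mathbb Z\}$. Let $P_0$ be the partition into classes of vertices at distance $0$. We call the order, $\theta$, and the partitions the \emph{plan}. Independently of the plan, sample a tree for each face from Theorem~\ref{thm:oneface}, and let $Y_j$ be the tree of $F_j$. We write $\E_Y$ for expectation over these trees with the plan fixed.

For $1\le j\le\gamma$, the \emph{radius} of $v$ at time $j$ is
\[
r_j(v):=2^{\lceil\theta+\log_2a_j(v)\rceil}\in[a_j(v),4a_j(v)],
\]
read as $0$ when $a_j(v)=0$. Set $r_0(v):=\infty$. The \emph{cluster} of $v$ at time $j$ is $P_{r_j(v)}(v)$, and its \emph{state} $S_j(v)$ is the pair consisting of its radius and its cluster.

Say that $v$ \emph{moves} at time $j$ if $r_j(v)<r_{j-1}(v)$. In that case $j$ is a record for $v$, and $d(v,F_j)=a_j(v)\le r_j(v)$. The \emph{destination} $x_j(v)$ of the move is the vertex of $F_j$ nearest to the cluster of $v$, with ties broken by a fixed order on $V$. The cluster has diameter at most $r_j(v)$, so
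\begin{equation}\label{eq:dest}
d(v,x_j(v))\le2r_j(v).
\end{equation}

We grow the tree $W$ together with positions $\f_j(v)\in V(W)$, each of which is a copy of a vertex of $G$. At time $1$ every vertex moves; let $W:=Y_1$ and $\f_1(v):=x_1(v)$. At time $j\ge2$, do the following.
\begin{enumerate}
\item For each occupied node $z\in\f_{j-1}(V)$, say a copy of $x\in V$, add a fresh copy of $Y_j$. Let $x'\in F_j$ be nearest to $x$, and join $z$ to the new copy of $x'$ by a \emph{link} of length $d(x,x')$.
\item If $v$ moves, let $\f_j(v)$ be the copy of $x_j(v)$ in the tree just attached to $\f_{j-1}(v)$. Otherwise let $\f_j(v):=\f_{j-1}(v)$.
\end{enumerate}
Finally, set $\f:=\f_\gamma$. Observe that two vertices with the same states at times $1,\dots,j$ have the same position at time $j$. Also, by \eqref{eq:dest}, $\f_j(v)$ is always a copy of a vertex within distance $2r_j(v)$ of $v$.

\subsection{Bounding the stretch}

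\begin{lemma}\label{lem:move}
If $v$ moves at time $j\ge2$, then $\E_Y[d_W(\f_{j-1}(v),\f_j(v))]\le9D\,r_{j-1}(v)$. Consequently, $\E_Y[d_W(\f_j(v),\f(v))]\le18D\,r_j(v)$ for all $v\in V$ and $j\ge1$.
\end{lemma}

\begin{proof}
Let the move go from a copy of $x$ to a copy of $y\in F_j$. Both $x$ and $y$ are determined by the plan, and $d(x,y)\le2r_{j-1}(v)+2r_j(v)\le3r_{j-1}(v)$. Since $d(x,x')\le d(x,y)$, the expected length of the move is at most $d(x,x')+D\,d(x',y)\le3D\,d(x,y)$. The second claim follows because each move at least halves the radius.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
A path in $W$ between copies of $x$ and $y$ splits into links and paths inside single copies of the trees $Y_j$. Each piece joins copies of two vertices of $G$ and is at least as long as their distance in $G$. So the whole path has length at least $d(x,y)$. A terminal $s$ has $r_\gamma(s)=0$, hence $\f(s)$ is a copy of a vertex at distance $0$ from $s$. This proves the lower bound.

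Now fix $u,v\in V$, and let $m_j:=\min\{a_j(u),a_j(v)\}$. Fix the plan. If the states of $u$ and $v$ never differ, then $\f(u)=\f(v)$. Otherwise, let $j$ be the first time they differ, and put
\[
R:=\max\{r_j(u),r_j(v)\}\le4\big(m_j+d(u,v)\big).
\]
At least one of the two vertices moves at time $j$, so $j$ is a record for $u$ or $v$. If both move, they enter the same copy of $Y_j$, and \eqref{eq:dest} gives $\E_Y[d_W(\f_j(u),\f_j(v))]\le D(d(u,v)+4R)$. If only one moves, say $u$, then $j\geq 2$, $\f_j(v)=\f_{j-1}(u)$, and $r_{j-1}(u)=r_j(v)=R$. The same expectation is then at most $9DR$ by Lemma~\ref{lem:move}. By that lemma, the later moves of $u$ and $v$ add at most $36DR$. In either case,
\begin{equation}\label{eq:cost}
\E\nolimits_Y\big[d_W(\f(u),\f(v))\big]\le D\big(d(u,v)+45R\big)\le181D\big(d(u,v)+m_j\big).
\end{equation}

Next fix only the order, and consider any $j$ with $m_j>0$. The radii of $u$ and $v$ at time $j$ differ with probability at most $|\log_2a_j(u)-\log_2a_j(v)|\le2d(u,v)/m_j$. Given $\theta$ for which they agree, the common radius is at least $m_j$, so the clusters differ with probability at most $\beta\, d(u,v)/m_j$. Therefore
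\[
m_j\cdot\Pr[S_j(u)\ne S_j(v)]\le(\beta+2)\,d(u,v),
\]
and this is trivially true when $m_j=0$ as well. Let $J$ be the set of records for $u$ or $v$, which depends only on the order. By \eqref{eq:cost}, conditioned on the order,
\[
\E\big[d_W(\f(u),\f(v))\big]\le181D\Big(d(u,v)+\sum_{j\in J}m_j\Pr[S_j(u)\ne S_j(v)]\Big)
\le181D\big(1+(\beta+2)|J|\big)\,d(u,v).
\]
Since $\E|J|\le2H_\gamma$ by Fact~\ref{fact:records}, the theorem follows.
\end{proof}

\end{document}
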